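\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qi}{\mathbb{Q}_{\infty,p}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Mazur's torsion theorem in cyclotomic towers]{Mazur's torsion theorem above the sixth layer of the $\Z_p$-extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

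\begin{document}

\begin{abstract}
For every sufficiently large prime $p$, we show that the torsion group of an elliptic curve defined over the $\Z_p$-extension $\Qi$ of $\Q$, or over $\Q(\mu_{p^\infty})^+$, is one of the fifteen groups in Mazur's theorem, unless its $j$-invariant lies in the sixth layer of the tower. For all $p$ and all elliptic curves over $\Qi$, we bound the torsion by a polynomial in $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. We write $\Qi$ for the $\Z_p$-extension of $\Q$ and $\Q_{n,p}$ for its subfield of degree $p^n$. This tower lies inside the real cyclotomic tower
\[
L_\infty=\Q(\mu_{p^\infty})^+=\bigcup_{n\ge0}L_n,
\]
where $L_n=\Q(\mu_{p^{n+1}})^+$ for odd $p$ and $L_n=\Q(\mu_{2^{n+2}})^+$ for $p=2$. We have $\Qi\cap L_n=\Q_{n,p}$.

Chou, Daniels, Krijan and Najman \cite{cdkn} classified the groups $E(\Qi)_\tors$ for elliptic curves $E$ defined over $\Q$. For $p\ge5$ they showed that the torsion does not grow, so that only the groups in Mazur's theorem \cite{mazur1} appear. Their work has been extended to $\Q(\mu_{p^\infty})$ by Gu\v{z}vi\'c and Krijan \cite{gk}, to $\Z_p$-extensions of quadratic fields by Avci \cite{avci}, Li \cite{li}, and Xu and Yuan \cite{xy}, and to abelian varieties by Ozeki and Yoshida \cite{oy}. These results concern varieties defined over the bottom field of the tower.

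Here we consider all elliptic curves defined over the tower itself, and we look for statements that are uniform in $p$. Such curves have fields of definition of arbitrarily large degree, so Merel's uniform boundedness theorem gives no common bound for them. We prove three theorems.

\begin{tm}\label{main}
There is an absolute constant $p_0$ with the following property. Let $p\ge p_0$ be a prime, and let $E/L_\infty$ be an elliptic curve with $j(E)\notin L_6$. Then $E(L_\infty)_\tors$ is one of the groups
\begin{align*}
\Z/N\Z, &\qquad 1\le N\le 10 \text{ or } N=12,\\
\Z/2\Z\oplus\Z/2N\Z, &\qquad 1\le N\le 4,
\end{align*}
and all of these occur. In particular, $E(\Qi)_\tors$ is on this list for every $E/\Qi$ with $j(E)\notin\Q_{6,p}$.

The same statements hold for every prime $p$ if $6$ is replaced by a suitable absolute constant $n_0$.
\end{tm}

We call these fifteen groups \emph{Mazur's list}. The other two theorems have no hypothesis on the $j$-invariant.

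\begin{tm}\label{poly}
There is an absolute constant $C$ such that, for every prime $p$ and every elliptic curve $E/\Qi$,
\[
\#E(\Qi)_\tors\le Cp^7,
\]
and every prime divisor of $\#E(\Qi)_\tors$ is at most $\max\{C,(1+\sqrt p)^2\}$.
\end{tm}

\begin{tm}\label{density}
Let $T$ be a finite abelian group that is not on Mazur's list. The primes $p$ such that $E(\Qi)_\tors\simeq T$ for some $E/\Qi$ have density zero. If $\#T$ has a prime divisor other than $2,3,5,7,13$, there are only finitely many such $p$.
\end{tm}

\begin{remark}
One would like to remove the hypothesis on $j(E)$ from Theorem \ref{main} for large $p$, and so to replace $Cp^7$ by a constant. We do not prove this. The main difficulty is that the coefficient field of a newform of level comparable to $p$ might contain a large subfield of $\Q(\mu_p)$. In the low layers this leaves too few conjugate characters to average over. We have not computed $p_0$, $n_0$ or $C$, and our $C$ is ineffective.
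\end{remark}

The closest earlier work in method is that of Merel \cite{merel}, with its appendix by Kowalski and Michel. It studies $X_0(p)$ over $\Q(\mu_p)$ by combining Kato's theorem, non-vanishing of twisted $L$-values, and Mazur's argument at the cusp \cite{mazur2}. We use the same three ingredients, but need them uniformly in the level, the prime and the layer. Proposition \ref{fixedform} uses Rohrlich's averaging over conjugate characters \cite{rohrlich1} together with a mollifier, as in Chinta \cite{chinta}. For a fixed elliptic curve, stabilization at a layer independent of $p$ (the second) is obtained in \cite{stab}; for our purposes the level and the coefficient field must be allowed to grow with $p$. Proposition \ref{largelevel} is a first moment estimate of the kind introduced by Duke \cite{duke}. The proof of Theorem \ref{density} adapts an argument of Kurihara \cite{kurihara}, and is in the spirit of Thorne's treatment of $X_0(15)$ in \cite{thorne}.

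\section{Notation and auxiliary results}

We fix embeddings of $\Qbar$ into $\mathbb C$ and $\Qbar_p$, and keep the following conventions.
\begin{itemize}
\item The valuation $v$ on $\Qbar_p$ satisfies $v(p)=1$. The prime $p$ is totally ramified in $L_n$, so the residue field is $\F_p$.
\item Given $n\ge1$, we put $m=p^{n+1}$ if $p$ is odd and $m=2^{n+2}$ if $p=2$. We identify $G_n=\Gal(L_n/\Q)$ with $(\Z/m\Z)^\times/\{\pm1\}$. The element $\gamma=1+m/p$ has order $p$ and generates $\Gal(L_n/L_{n-1})$.
\item $\Delta$ is the torsion subgroup of $\Z_p^\times$, so $\#\Delta\le p$. A character $\chi$ of $G_n$ is \emph{new} if $\chi(\gamma)\ne1$, that is, if it is primitive modulo $m$. Its \emph{type} is its restriction to $\Delta$.
\item All newforms $f=\sum a_kq^k$ have weight $2$, and $L(f,\chi,s)=\sum a_k\chi(k)k^{-s}$.
\item We write $e(x)=e^{2\pi ix}$, $\tau(\chi)$ for the Gauss sum, and $S(a,b;c)$ for the Kloosterman sum. Implied constants are absolute, or depend only on $\epsilon$.
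\item For $q\in\Qbar_p^\times$ with $v(q)>0$, let $x_q=(\Gm/q^\Z,\mu_M)\in X_0(M)(\Qbar_p)$. A point of $X_0(M)(L_\infty)$ is a \emph{Tate point} if it equals some $x_q$.
\end{itemize}

We first state the deeper results on which the proofs rest.

\begin{tm}[{Kato \cite[14.2--14.4]{kato}; part (c) uses Rohrlich \cite{rohrlich1,rohrlich2}}]\label{kato}
Let $K/\Q$ be a finite abelian extension, $\chi$ a character of $\Gal(K/\Q)$, and $A/\Q$ a quotient of some $J_1(M)$.
\begin{enumerate}
\item[(a)] Let $f$ be a newform with trivial character and level dividing $M$. If $L(f,\chi,1)\ne0$, then the subspace of $J_0(M)(K)\otimes\Qbar$ on which $\Gal(K/\Q)$ acts by $\chi$, and $T_\ell$ acts by $a_\ell$ for all primes $\ell\nmid M$, is zero.
\item[(b)] If $L(A,\chi,1)\ne0$, then the $\chi$-part of $A(K)\otimes\Qbar$ is zero.
\item[(c)] The group $A(\Q(\mu_{p^\infty}))$ is finitely generated.
\end{enumerate}
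\end{tm}

\begin{tm}[Shimura \cite{shimura}]\label{shimura}
If $f$ is a newform and $L(f,\chi,1)\ne0$, then $L(f^\sigma,\chi^\sigma,1)\neq0$ for every $\sigma\in\Gal(\Qbar/\Q)$.
\end{tm}

\begin{tm}[Ribet \cite{ribet}]\label{ribet}
An abelian variety over a number field $K$ has finite torsion over $K\Q^{\mathrm{ab}}$.
\end{tm}

\begin{tm}[Mazur, Kenku \cite{mazur2,kenku}]\label{isog}
The curve $X_0(M)$ has no non-cuspidal rational point if $M>163$ or $M\in\{20,24\}$.
\end{tm}

\begin{tm}[Bourgain and Chang \cite{bc}]\label{heil}
There is a constant $0<\delta\le 1/11$ such that, for $2\le r\le7$ and $p\nmid a$,
\[
\sum_{\eta\in\Delta}e(a\eta/p^r)\ll p^{1-2\delta}.
\]
\end{tm}

We fix this $\delta$. It is needed only for Theorem \ref{poly}. Next we reduce our problem to one about modular curves. Put
\[
\mathcal S=\{X_1(M):M=13,16,18,25\}\cup\{X_0(M):M=11,14,15,20,21,24,27,35,49\}.
\]
These curves have positive genus, as does $X_0(N)$ for every prime $N\ge17$.

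\begin{lemma}\label{list}
Let $K$ be $L_\infty$ or $\Qi$, and suppose that $T=E(K)_\tors$ is not on Mazur's list. Then $E$ gives a non-cuspidal point $x\in X(K)$, where either $X\in\mathcal S$, or $X=X_0(N)$ and $x$ comes from an element of $T$ of prime order $N\ge17$. The curve $X$ can be chosen to depend only on $T$, and $j(E)\in\Q(x)$.
\end{lemma}

\begin{proof}
The group $T$ is finite by Theorem \ref{ribet}. As $K$ is real, $T$ is cyclic or the sum of $\Z/2\Z$ and a cyclic group. So $T$ has an element of prime order at least $11$, or an element of order
\[
14,\ 15,\ 16,\ 18,\ 20,\ 21,\ 24,\ 25,\ 27,\ 35 \text{ or } 49,
\]
or else $T=C_2\oplus C_{2k}$ with $k\in\{5,6\}$ and $C_i$ cyclic of order $i$. In the last case $E/C_2\to E\to E/C_{2k}$ is a cyclic isogeny of degree $20$ or $24$, and this isogeny determines $j(E)$.
\end{proof}

\begin{lemma}\label{descent}
Let $K'/K$ be $L_n/L_{n-1}$ or $\Q_{n,p}/\Q_{n-1,p}$, and let $A/\Q$ be an abelian variety that is semistable at $p$. If $A(K')[p]=0$ and the groups $A(K')$ and $A(K)$ have the same rank, then $A(K')=A(K)$.
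\end{lemma}

\begin{proof}
For $P\in A(K')$, the point $Q=\gamma P-P$ is torsion of order prime to $p$. For $\ell\ne p$, inertia at $p$ acts on $A[\ell^\infty]$ through a pro-$\ell$ group. Since $\gamma$ is an inertia element of order $p$, it fixes $Q$. Hence $pQ=\gamma^pP-P=0$, and $Q=0$.
\end{proof}

\begin{lemma}\label{noptors}
If $N$ is prime, $p\geq5$ and $p\nmid N-1$, then $J_0(N)(L_\infty)[p]=0$.
\end{lemma}

\begin{proof}
No maximal ideal of the Hecke algebra above $p$ is Eisenstein. By \cite[II, \S14]{mazur1}, every simple subquotient of $J_0(N)[p]$, as a Hecke and Galois module, is an odd two-dimensional representation. But $J_0(N)(L_\infty)[p]$ is a submodule on which complex conjugation acts trivially.
\end{proof}

\begin{lemma}\label{tate}
Let $K$ be $L_\infty$ or $\Qi$, and let $C\subset E(K)$ be cyclic of order $N$.
\begin{enumerate}
\item[(a)] If $N$ is prime and $N>(1+\sqrt p)^2$, then $v(j(E))<0$.
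\item[(b)] If $v(j(E))<0$, then $X_0(M)(K)$ contains a Tate point for some divisor $M\ge\sqrt N$ of $N$. For prime $N$, this point is $(E,C)$ or its image under the Atkin--Lehner involution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We work over the completion of a finite layer. Since $N\ne p$ and $N\ge7$, the reduction is not additive. Since the residue field is $\F_p$, the Hasse bound shows that it is not good.

(b) Write $E=\Gm/q^\Z$ over $\Qbar_p$, and let $C_1=C\cap\mu_N$ have order $M_1$. Then $(E,C_1)$ is a Tate point of level $M_1$. The group $C/C_1$, of order $M_2=N/M_1$, contains no non-trivial root of unity of the Tate curve $E/C_1$. So $E/C_1\to E/C$ is induced by the identity of $\Gm$, and its dual has kernel $\mu_{M_2}$. This gives a Tate point of level $M_2$. Take $M=\max\{M_1,M_2\}$.
\end{proof}

\begin{lemma}\label{val}
For $n\ge1$ and $z\in\Q_p(\mu_m)^\times$ we have
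\[
v(\gamma z/z-1)\ge\frac1{p-1}-\frac1{\phi(m)}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu_m$. As $\gamma\zeta/\zeta$ has order $p$, we have $v(\gamma z-z)\ge1/(p-1)$ for all $z\in\Z_p[\zeta]$. So the inequality holds for units and for the uniformizer $\zeta-1$. The elements that satisfy it form a group.
\end{proof}

\section{Proof of Theorem \ref{main}}

For levels up to $2p$ we show that the whole Jacobian gains no points above the sixth layer. For larger levels a torsion point gives a Tate point, and then a single non-zero $L$-value is enough. We begin with the second mechanism.

\begin{proposition}\label{cusp}
Let $n\ge1$, and let $x\in X_0(M)(L_n)$ be a Tate point that is not defined over $L_{n-1}$. Then there is a type $\omega$ such that $L(f,\chi,1)=0$ for every newform $f$ with trivial character and level dividing $M$, and every new character $\chi$ of $G_n$ of type $\omega$. If $x$ is defined over $\Q_{n,p}$, we can take $\omega=1$.
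\end{proposition}

\begin{proof}
Let $L$ be the completion of $L_n$ at $p$, and write $x=x_q$. Since $q$ is a power series in $1/j(x)$ with integer coefficients, $q\in L$. We have $\sigma x=x_{\sigma q}$ for $\sigma\in G_n$, so $t=\gamma q-q$ is non-zero. As $\Q_p(\mu_m)/L$ is ramified of degree $2$, we have $v(q)\ge2/\phi(m)$. Lemma \ref{val} therefore gives $v(t)>1/(p-1)$. Put
\[
t_k=\frac{(\gamma-1)q^k}{k}=\sum_{i=1}^k\binom{k-1}{i-1}q^{k-i}\,\frac{t^i}{i}.
\]
Then $t_1=t$ and $t_k\to0$. Since $v(i)\le(i-1)/(p-1)$, we also have $v(t_k)>v(t)$ for $k\ge2$.

The order of $\Delta/\{\pm1\}$ divides $p-1$, so the projector $\pr_\omega$ attached to a type $\omega$ lies in $\Z_p[G_n]$. Elements of $\Z_p[G_n]$ do not decrease valuations on $L$. Hence we can choose $\omega$ with $v(\pr_\omega t)=v(t)$. If $x$ is defined over $\Q_{n,p}$, then $\omega=1$.

Let $\chi$ be new of type $\omega$. It induces a surjection from $\Z_p[G_n]$ to the ring of integers $\mathcal O$ of $\Q_p(\mu_{p^n})$. By the normal basis theorem, this makes $V=\pr_\omega(\gamma-1)L$ a one-dimensional vector space over $\Q_p(\mu_{p^n})$. Write $\pr_\omega t_k=\alpha_k\cdot\pr_\omega t$, so that $\alpha_k\to0$. For $k\ge2$ the scalar $\alpha_k$ lies in the maximal ideal of $\mathcal O$. Indeed, otherwise $\alpha_k^{-1}\in\mathcal O$, and then $v(t)=v(\pr_\omega t)\ge v(\pr_\omega t_k)\ge v(t_k)$.

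Define $\rho\colon L\to\Qbar_p$ by $\rho(y)=\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\sigma y$. This map is non-zero and satisfies $\rho(\sigma y)=\chi(\sigma)\rho(y)$. So it factors through the summand $V$ of $L$, and it is injective on $V$. Thus $\rho(t)\ne0$ and $\rho(t_k)=\alpha_k\rho(t)$.

Let $\log_f\colon J_0(M)(\Qbar_p)\to\Qbar_p$ be the logarithm attached to the differential $f\,dq/q$. On the $q$-disc about the cusp $\infty$ it is computed by termwise integration, so $\log_f(\sigma(\gamma x-x))=\sum_ka_k\,\sigma t_k$. Therefore
\[
\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\log_f\bigl(\sigma(\gamma x-x)\bigr)=\rho(t)\Bigl(1+\sum_{k\ge2}a_k\alpha_k\Bigr)\ne0,
\]
because the $a_k$ are algebraic integers. The functional $P\mapsto\sum_\sigma\chi(\sigma)^{-1}\log_f(\sigma P)$ factors through the $(f,\chi)$-eigenspace of $J_0(M)(L_n)\otimes\Qbar$. This eigenspace is thus non-zero, and $L(f,\chi,1)=0$ by Theorem \ref{kato}(a).
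\end{proof}

We now prove two non-vanishing results. The first applies when the conductor is large compared with the level.

\begin{proposition}\label{fixedform}
There is an absolute constant $m_0$ with the following property. Let $f$ be a newform of level $M$, where either $p\nmid M$, or $M=p$ and $f$ has trivial character. Suppose that $m\ge m_0$ and
\[
Mp^6\le m^{9/10}.
\]
Then for each new character $\chi$ of $G_n$ there is a character $\psi$ of $\Gal(\Q_{n-1,p}/\Q)$ with $L(f,\chi\psi,1)\ne0$.
\end{proposition}

\begin{proof}
The hypothesis implies $m\ge p^7$. Let $M'$ be the prime-to-$p$ part of $M$, and put
\[
X=\sqrt{M'}\,m^{3/2}/p,\qquad Y=\sqrt{M'}\,m^{1/2}p,\qquad R=m^{1/40}.
\]
For $\xi=\chi\psi$, the twist of $f$ by $\xi$ has level $M'm^2=XY$. Its functional equation \cite{al} gives
\begin{equation}\label{afe}
L(f,\xi,1)=\sum_{k\ge1}\frac{a_k\xi(k)}{k}e^{-2\pi k/X}+w\,\xi(M')\frac{\tau(\xi)^2}{m}\sum_{k\ge1}\frac{\overline{a_k\xi(k)}}{k}e^{-2\pi k/Y},
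\end{equation}
where $|w|=1$ and $w$ does not depend on $\psi$. Write $L(f,s)^{-1}=\sum a_l^*l^{-s}$. Both $a_l$ and $a_l^*$ are $O(l^{1/2+\epsilon})$. We multiply \eqref{afe} by $\sum_{l\le R}a_l^*\xi(l)/l$ and average over $\psi$. Let $\Sigma_1$ and $\Sigma_2$ be the contributions of the two terms. It suffices to show that $\Sigma_1+\Sigma_2\ne0$.

\emph{The first term.} Let $\mathcal H$ be the set of positive integers that are congruent modulo $m/p$ to an element of $\Delta$. The average of $\psi$ is the indicator function of $\mathcal H$, so
\[
\Sigma_1=\sum_{h\in\mathcal H}\frac{\chi(h)b_h}{h},\qquad b_h=\sum_{kl=h,\ l\le R}a_ka_l^*e^{-2\pi k/X}.
\]
Since $\sum_{kl=h}a_ka_l^*=0$ for $h>1$, the terms with $h\le R$ contribute $1+O(R^2/X)$. For $h>R$ we use $b_h\ll h^{1/2+\epsilon}e^{-2\pi h/(RX)}$.

Let $\mathcal N(Z)$ count the $h\in\mathcal H$ with $h\le Z$. For $Z\ge m/p$ we have $\mathcal N(Z)\le2p^2Z/m$. For $R\le Z\le m/p$ we take products, a device familiar from the study of Fermat quotients \cite{bfks}. Let $r$ be the largest integer with $Z^r\le m/p$, so that $1\le r\le40$. A product of $r$ elements of $\mathcal H\cap[1,Z]$ is one of the at most $p$ elements of $\mathcal H\cap[1,m/p]$. The divisor bound gives $\mathcal N(Z)^r\ll pm^\epsilon$. Since $Z^{2r}>m/p\ge p^6$, it follows that $\mathcal N(Z)\ll Z^{1/3}m^\epsilon$. Summing over dyadic intervals, we obtain
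\[
\Sigma_1=1+O\Bigl(R^2/X+m^\epsilon R^{-1/6}+m^{\epsilon-1}p^2\sqrt{RX}\Bigr).
\]

\emph{The second term.} For $p\nmid b$, let $K(b)$ be the average of $\tau(\xi)^2\overline{\xi(b)}$ over $\psi$. Opening the Gauss sums gives
\[
K(b)=\sum_{\eta\in\Delta}\chi(\eta)\sum_{i\bmod p}\chi(1+im/p)\,S\bigl(1,b\eta(1+im/p);m\bigr).
\]
Write $\chi(1+im/p)=e(-ic/p)$. The sum over $i$ equals
\[
p\sum_{a}e\bigl((a+b\eta\bar a)/m\bigr),
\]
where $a$ runs over the units modulo $m$ with $b\eta\bar a\equiv c\pmod p$. Replacing $a$ by $a(1+im/p)$ multiplies a term by $e(i(a-b\eta\bar a)/p)$. So only $a\equiv c\pmod p$ can contribute, and the sum vanishes unless $b\eta\equiv c^2\pmod p$. This leaves at most two values of $\eta$. The bound $S(1,\cdot\,;m)\ll m^{1/2+\epsilon}$ now gives $K(b)\ll pm^{1/2+\epsilon}$. Summing trivially over $k$ and $l$, we find
\[
\Sigma_2\ll m^{\epsilon-1/2}p\sqrt{RY}.
\]

Finally, $p^2\sqrt X/m=p\sqrt{Y/m}=(M'p^6/m)^{1/4}\le m^{-1/40}$. Hence $\Sigma_1+\Sigma_2=1+O(m^{\epsilon-1/240})$, which is non-zero for large $m$.
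\end{proof}

The second result has no condition on the layer.

\begin{proposition}\label{largelevel}
There is an absolute constant $M_0>163$ with the following property. Let $M\ge M_0$, where $p\nmid M$ or $M=p$. Let $n\ge1$, and let $\omega$ be a type. Suppose that
\[
M\ge p^{11/10},\qquad\text{or that}\qquad \omega=1\ \text{ and }\ M\ge p^{1-\delta}.
\]
Then $L(f,\chi,1)\ne0$ for some newform $f$ with trivial character and level dividing $M$, and some new character $\chi$ of $G_n$ of type $\omega$.
\end{proposition}

\begin{proof}
Suppose that all these values vanish. We take $M_0\ge m_0$ large enough that $S_2(\Gamma_0(M))\ne0$. By Proposition \ref{fixedform},
\[
m<(Mp^6)^{10/9}\le M^{10}.
\]
For $p\nmid a$ put $H(a)=\sum_{\eta\in\Delta}\omega(\eta)e(-a\eta/m)$. We claim that
\begin{equation}\label{H}
H(a)\ll M^{1-\delta}.
\end{equation}
If $M\ge p^{11/10}$, this follows from $|H(a)|\le p$. Otherwise $\omega=1$, $p$ is odd and $m<p^8$, and it follows from Theorem \ref{heil}.

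Below, $a$ runs over the integers in $[1,m]$ that are prime to $p$. Let $\kappa$ be the average of the new characters of type $\omega$. By orthogonality,
\begin{equation}\label{kappa}
\sum_aH(a)e(ak/m)=\phi(m)\kappa(k).
\end{equation}
The forms $f(dz)$ span $S_2(\Gamma_0(M))$. So our assumption implies that
\[
I(P):=\sum_aH(a)\int_0^\infty P(a/m+iy)\,dy=0\qquad\text{for all }P\in S_2(\Gamma_0(M)).
\]

We take for $P$ the first Poincar\'e series of weight $2$ (see \cite{duke} and \cite[Ch.~14]{ik}). Thus $P(z)=e(z)+\sum_cP_c(z)$, where $c$ runs over the positive multiples of $M$ and
\begin{align}
P_c(z)&=\sum_{d\in\Z,\ (d,c)=1}\frac1{(cz+d)^2}\,e\Bigl(\frac{\bar d}c-\frac1{c(cz+d)}\Bigr)\label{geom}\\
&=-\frac{2\pi}c\sum_{k\ge1}\sqrt k\,S(1,k;c)\,J_1\Bigl(\frac{4\pi\sqrt k}c\Bigr)e(kz).\label{four}
\end{align}
Here $J_1$ is the Bessel function. By \eqref{kappa}, the term $e(z)$ contributes $\phi(m)/2\pi$ to $I(P)$. We show that $P(z)-e(z)$ contributes $O(mM^{-\delta}\log^2M)$. For large $M_0$ this is a contradiction.

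\emph{Truncation.} Put $y_0=M^{-30}$ and $c_0=M^{100}$. From \eqref{four}, Weil's bound and $|J_1(x)|\le x$, we get $P_c(x+iy)\ll c^{-4/3}y^{-2}$. So the range $y>1$, and the terms with $c>c_0$ in the range $y\ge y_0$, contribute $O(1/M)$ to each integral.

The first Fourier coefficient of $P$ is $O(1)$, and hence so is its Petersson norm. Parseval's formula at the cusps, which have width at most $M$, gives the usual bound $(P|g)(x+iy)\ll\min\{y^{-1},My^{-2}\}$ for all $g\in\SL_2(\Z)$. Choosing $g$ with $g\infty=a/m$, we find $P(a/m+iy)\ll Mm^2\le M^{21}$. So the range $y<y_0$ also contributes $O(1/M)$ to each integral. By \eqref{H}, these parts contribute $O(mM^{-\delta})$ to $I(P)$.

\emph{The main range.} For $y_0\le y\le1$ and $c\le c_0$ we use \eqref{geom}. Put $D=ca+dm$. The term indexed by $d$ has absolute value at most $((D/m)^2+c^2y^2)^{-1}$. For fixed $c$, the integer $D$ is a multiple of $u=\gcd(c,m)$, and each value arises from at most $u$ pairs $(a,d)$. So the absolute values of the terms with $D\ne0$ sum to at most
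\[
2u\int_0^\infty\frac{ds}{(su/m)^2+c^2y^2}=\frac{\pi m}{cy}.
\]
Integrating over $y$, summing over $c$ and using \eqref{H}, we get $O(mM^{-\delta}\log^2M)$.

A term with $D=0$ has $c=m$ and $d=-a$. It can occur only if $M=p$, in which case $\omega=1$ and $m<p^8$. The term equals $-e(-\bar a/m)(my)^{-2}\exp(-2\pi/(m^2y))$. So these terms contribute a bounded multiple of
\[
\sum_aH(a)e(-\bar a/m)=\sum_{\eta\in\Delta}S(\eta,1;m).
\]
For $n\ge2$ this is $O(p\sqrt m)=O(mp^{-1/2})$. For $n=1$ we have $S(\eta,1;p^2)=p\sum_{\xi^2=\eta}e(2\xi/p^2)$, where $\xi$ runs over $\Delta$. The sum is then $pH(-2)$, which is $O(mM^{-\delta})$ by \eqref{H}.
\end{proof}

\begin{corollary}\label{notate}
Let $M\ge M_0$, where $p\nmid M$ or $M=p$.
\begin{enumerate}
\item[(a)] If $M\ge p^{11/10}$, every Tate point of $X_0(M)(L_\infty)$ is defined over $L_0$.
\item[(b)] If $M\ge p^{1-\delta}$, then $X_0(M)(\Qi)$ contains no Tate point.
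\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Propositions \ref{cusp} and \ref{largelevel} show that a Tate point is defined over $L_0$. In (b) it is then defined over $\Q$, contrary to Theorem \ref{isog}.
\end{proof}

\begin{lemma}\label{smalllevel}
Let $p$ be sufficiently large. If $X\in\mathcal S$, or if $X=X_0(N)$ for a prime $N$ with $17\le N\le2p$, then $X(L_\infty)=X(L_6)$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $X$, and let $n\ge7$, so that $m\ge p^8$. Let $f$ be a newform occurring in $J$, with level $M$ and coefficient field $F$. Let $\chi$ be a new character of $G_n$. We have $Mp^6\le2p^7\le m^{9/10}$, so Proposition \ref{fixedform} gives a $\psi$ with $L(f,\chi\psi,1)\ne0$.

The characters $\chi\psi$ are the conjugates of $\chi$ over $K=\Q(\mu_{p(p-1)})$. The degree $[K(\chi):K]$ is a power of $p$, while $[FK:K]\le\dim J<p$. Hence these characters are also conjugate over $FK$. Theorem \ref{shimura} now gives $L(f,\chi,1)\ne0$.

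This holds for all $f$ and all new $\chi$. By Theorem \ref{kato}(b), the groups $J(L_n)$ and $J(L_{n-1})$ have the same rank. The variety $J$ is semistable at $p$. Moreover $J(L_n)[p]=0$, by Theorem \ref{ribet} if $X\in\mathcal S$ and by Lemma \ref{noptors} otherwise. Lemma \ref{descent} gives $J(L_n)=J(L_{n-1})$. Embedding $X$ in $J$ by means of a rational cusp, we get $X(L_n)=X(L_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E(L_\infty)_\tors$ is not on Mazur's list, and let $x\in X(L_\infty)$ be given by Lemma \ref{list}. Let $n$ be minimal with $x\in X(L_n)$. Then $j(E)\in L_n$, so we must bound $n$.

Let $p$ be large, and suppose that $n\ge7$. By Lemma \ref{smalllevel}, $X=X_0(N)$ for a prime $N>2p>(1+\sqrt p)^2$. By Lemma \ref{tate}, either $x$ or its Atkin--Lehner image is a Tate point. So the conclusion of Proposition \ref{cusp} holds at level $N$. If $N\ge p^{11/10}$, this contradicts Proposition \ref{largelevel}. If $N<p^{11/10}$, then $Np^6<p^{7.1}<m^{9/10}$, and it contradicts Proposition \ref{fixedform}. Hence $n\le6$ for all $p$ beyond some $p_0$.

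Now fix $p<p_0$. If $X=X_0(N)$ with $N>\max\{M_0,p^{11/10},(1+\sqrt p)^2\}$, then $n=0$ by Lemma \ref{tate} and Corollary \ref{notate}(a). This leaves finitely many curves $X$, all of positive genus. By Theorem \ref{kato}(c), all their $L_\infty$-points are defined over a single layer. Taking the maximum over $p<p_0$ gives $n_0\ge 6$.

The statement about $\Qi$ follows because Mazur's list is closed under taking subgroups. That every group on the list occurs is shown in Proposition \ref{occur}.
\end{proof}

\section{Proof of Theorem \ref{poly}}

Let $E/\Qi$ be an elliptic curve and put $T=E(\Qi)_\tors$. If a prime $N>\max\{M_0,(1+\sqrt p)^2\}$ divided $\#T$, Lemma \ref{tate} would give a Tate point in $X_0(N)(\Qi)$. Corollary \ref{notate}(b) excludes this, which proves the assertion about prime divisors.

To bound the order, we may assume that $p_0\ge M_0$. We separate two cases according to the reduction of $E$.

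\begin{lemma}\label{mult}
If $p\ge p_0$ and $v(j(E))<0$, then $\#T\le2p^2$.
\end{lemma}

\begin{proof}
Let $N$ be the exponent of $T$, so that $\#T\le2N$. Lemma \ref{tate}(b) and Corollary \ref{notate}(b), applied with $M=p$, show that $p\nmid N$. Applied to a cyclic subgroup of order $N$, they then show that $\sqrt N<p$.
\end{proof}

\begin{lemma}\label{good}
If $p\ge p_0$ and $v(j(E))\ge0$, then $\#T\le p^6(1+\sqrt p)^2$.
\end{lemma}

\begin{proof}
By Theorem \ref{main} we may assume that $j(E)\in\Q_{6,p}$. Let $K_r$ be the completion of $\Q_{r,p}$ at $p$. Choose $n\ge6$ such that $E$ and the points of $T$ are defined over $K_n$. The curve $E$ has good reduction over $K_n(p^{1/12})$, whose residue field is $\F_p$. The kernel of reduction on $T$ is cyclic, generated by a point $P$ of order $p^k$, say. By the Hasse bound it suffices to show that $k\le6$, and we may assume that $k\ge1$.

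Put $F_r=\Q_p^{\mathrm{ur}}K_r(p^{1/12})$. There is an elliptic curve $E_0/F_6$ with good reduction and $j(E_0)=j(E)$. Since $p\ge5$ and the residue field is algebraically closed, $E_0\simeq E$ over $F_n$. So we may regard $P$ as a point of the formal group of $E_0$, with parameter $z$. Recall that the parameter of a point of exact order $p^i$ has valuation at most $1/\phi(p^i)$ \cite[IV.6.1]{silverman}.

Suppose that $z\in F_r$ with $r>6$, and let $\gamma$ generate $\Gal(F_r/F_{r-1})$. The ring of integers of $F_r$ is $\Z_p^{\mathrm{ur}}[\Pi]$, where $\pi=\Pi^{12}$ is a uniformizer of $K_r$. As $\gamma\Pi/\Pi$ is a principal unit, $v(\gamma\Pi/\Pi-1)=v(\gamma\pi/\pi-1)$. Since $p>13$, Lemma \ref{val} gives
\[
v(\gamma z-z)\ge v(\gamma\Pi-\Pi)\ge\frac1{12p^r}+\frac1{p-1}-\frac1{(p-1)p^r}>\frac1{p-1}.
\]
So the torsion point $\gamma P-P$ is zero, and $z\in F_{r-1}$. By induction $z\in F_6$. Therefore
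\[
\frac1{12p^6}\le v(z)\le\frac1{(p-1)p^{k-1}},
\]
and $k\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
By Lemmas \ref{mult} and \ref{good}, it remains to bound $\#T$ for each of the finitely many primes $p<p_0$. The primes $\ell$ dividing $\#T$ have already been bounded. For each such $\ell$, the curve $X_1(\ell^4)$ has genus at least $2$. By Theorem \ref{kato}(c) its $\Qi$-points are defined over one number field, so by Faltings' theorem they are finite in number. Hence, up to isomorphism, only finitely many $E/\Qi$ have a point of order $\ell^4$. Each of them has finite torsion by Theorem \ref{ribet}.
\end{proof}

\section{Proof of Theorem \ref{density}}

In this section the level is fixed, and a congruence lets us reach every layer. For a newform $f$, let $A_f$ be the associated abelian variety.

\begin{lemma}\label{congruence}
Let $f$ be a newform with character $\varepsilon$ and coefficient field $F$, and suppose that $L(f,1)\ne0$. For all but finitely many $p$ the following holds. Suppose that there is a prime $\pp\mid p$ of $F$ such that
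\begin{equation}\label{cond}
a_p\not\equiv1,\varepsilon(p)\pmod\pp,\qquad\text{and}\qquad a_p\not\equiv0\pmod\pp\ \text{ if }\varepsilon(p)=-1.
\end{equation}
Then $A_f(\Qi)=A_f(\Q)$.
\end{lemma}

\begin{proof}
For $r\in\Q$ put
\[
[r]=\Bigl(\int_r^{i\infty}f\,dz+\int_{-r}^{i\infty}f\,dz\Bigr)\Big/\Bigl(2\int_0^{i\infty}f\,dz\Bigr).
\]
These numbers lie in $F$ and have bounded denominators \cite{shimura,mtt}. We exclude $p=2$ and the primes that divide the level or these denominators, that ramify in $F$, or that divide $\#A_f(\Q^{\mathrm{ab}})_\tors$. Define
\[
\theta_n=\sum_{a\in(\Z/p^{n+1}\Z)^\times}[a/p^{n+1}]\,\sigma_a\in F[\Gal(\Q_{n,p}/\Q)].
\]
Let $\pi$ denote projection to the previous layer, and let $\nu$ send a group element to the sum of its lifts to the next layer. The Hecke relation $a_p[r]=\sum_{i=0}^{p-1}[(r+i)/p]+\varepsilon(p)[pr]$ gives
\begin{gather*}
\theta_0=a_p-1-\varepsilon(p),\qquad \pi\theta_1=(a_p-1)(a_p-\varepsilon(p))-p\varepsilon(p),\\
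\pi\theta_n=a_p\theta_{n-1}-\varepsilon(p)\nu\theta_{n-2}\qquad(n\ge2).
\end{gather*}

We claim that $\pi\theta_n\not\equiv0\pmod\pp$ for all $n\ge1$. If $a_p\not\equiv0$, the sum of the coefficients of $\theta_n$ is congruent to $a_p^{n-1}(a_p-1)(a_p-\varepsilon(p))$, which is non-zero. If $a_p\equiv0$, then $\theta_0$ and $\pi\theta_1$ are non-zero modulo $\pp$, and the claim follows by induction because $\nu$ is injective modulo $\pp$.

Let $\chi$ be a faithful character of $\Gal(\Q_{n,p}/\Q)$, with $n\ge1$. Then
\[
\chi(\theta_n)=\tau(\chi)L(f,\bar\chi,1)/L(f,1).
\]
Suppose that this vanishes. Since $p$ is unramified in $F$, all faithful characters are conjugate over $F$, so they all vanish on $\theta_n$. Then $\gamma\theta_n=\theta_n$, and so $\pi\theta_n\equiv0\pmod\pp$, contrary to the claim. The lemma now follows from Theorems \ref{shimura} and \ref{kato}(b) and Lemma \ref{descent}.
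\end{proof}

\begin{lemma}\label{formexists}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $X_0(M)$ has positive genus. For all but finitely many $p$, some newform $f$ occurring in $J_0(M)$ satisfies $L(f,1)\ne0$ and \eqref{cond} for some $\pp\mid p$.
\item[(b)] For $M\in\{13,16,18,25\}$, the same holds for $J_1(M)$ and a set of primes $p$ of density one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The class $c$ of $(0)-(\infty)$ is a non-zero torsion point of $J_0(M)$, and $T_pc=(p+1)c$ for $p\nmid M$. Suppose that $a_p=1$ for every $f$ with $L(f,1)\ne0$. Then $T_p-1$ kills the functional $\int_0^{i\infty}$ on $S_2(\Gamma_0(M))$, and so $pc=0$. This is false for large $p$. So we can choose $f$ with $L(f,1)\ne0$ and $a_p\ne1$. The conjugates of $a_p-1$ have absolute value at most $2\sqrt p+1<p$, so $p\nmid a_p-1$. For large $p$ the field $F$ is unramified at $p$, and hence some $\pp\mid p$ does not divide $a_p-1$.

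(b) For $M=13,16,18$ we use the curve $X_1(M)$. It has genus $2$, and its newforms have imaginary quadratic coefficient fields. For $M=25$ we use the quotient of $X_1(25)$ by the diamond operator $\langle7\rangle$. It has genus $4$, and its newforms have characters of order $5$. None of these forms has complex multiplication (see \cite{lmfdb}). On each curve the divisor $(0)-(\infty)$ is not principal, so we can fix a newform $f$ with $L(f,1)\ne0$.

Suppose that $p$ is large and that \eqref{cond} fails for every $\pp\mid p$. If $\varepsilon(p)\ne-1$, then $p$ divides $(a_p-1)(a_p-\varepsilon(p))$. If $\varepsilon(p)=-1$, then $M\ne25$ and $\bar a_p=-a_p$. Hence $a_p^2\in\Z$, and $p$ divides $a_p^2$ or $a_p^2-1$. In each case the quotient by $p$ is an integer of $F$ with bounded conjugates, so it lies in a fixed finite set. Thus $|a_p|^2/p$ is within $O(p^{-1/2})$ of a fixed finite set. By the Sato--Tate theorem \cite{bght}, such primes have density zero.
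\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $X$ be the curve attached to $T$ in Lemma \ref{list}. If $X=X_0(M)$ and $T$ has an element of order $M$, we replace $X$ by $X_1(M)$. By Mazur's torsion theorem and Theorem \ref{isog}, all points of $X(\Q)$ are then cusps.

By Lemmas \ref{congruence} and \ref{formexists}, for $p$ outside a set of density zero there is a non-constant morphism $X\to A_f$ over $\Q$ with $A_f(\Qi)=A_f(\Q)$. Only finitely many such morphisms are involved, so their fibres have size bounded independently of $p$. A point of $X(\Qi)\setminus X(\Q)$ has at least $p$ conjugates, and they all lie in one fibre. For large $p$ this is impossible.

If $\#T$ has a prime divisor $N\notin\{2,3,5,7,13\}$, we take $X=X_1(N)$. Then Lemma \ref{formexists}(a) applies, and only finitely many $p$ are excluded.
\end{proof}

\section{Examples}

We finish by showing that no group can be removed from the list in Theorem \ref{main}, however high in the tower the $j$-invariant is required to lie.

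\begin{proposition}\label{occur}
Let $T$ be on Mazur's list, let $p$ be a prime, and let $n\ge n_0$. There are elliptic curves $E/\Q_{n+1,p}$, with infinitely many distinct $j$-invariants outside $L_n$, such that
\[
E(\Qi)_\tors=E(L_\infty)_\tors\simeq T.
\]
\end{proposition}

\begin{proof}
Take the standard non-isotrivial family $E_t$ over $\Q(t)$ whose torsion group over both $\Q(t)$ and $\Qbar(t)$ is $T$. Let $\alpha$ generate $\Q_{n+1,p}$, and specialize at $t=\alpha+s$ with $s\in\Q$. A non-constant rational function is not invariant under a non-zero translation. Hence, for $\gamma$ generating $\Gal(L_{n+1}/L_n)$, we have $j(E_{\alpha+s})\ne j(E_{\gamma\alpha+s})$ for all but finitely many $s$. For these $s$, the $j$-invariant lies outside $L_n$.

By the part of Theorem \ref{main} already proved, $E_{\alpha+s}(L_\infty)_\tors$ is killed by $2520$. Its points therefore have bounded degree, and so they are defined over a layer $L_k$ that does not depend on $s$. By Hilbert's irreducibility theorem for $L_k$, there are infinitely many $s\in\Q$ with $E_{\alpha+s}(L_k)[2520]\simeq T$.
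\end{proof}

\begin{remark}
For some primes, other groups do occur at the bottom of the tower. The groups $\Z/21\Z$ and $\Z/27\Z$ occur over $\Q_{\infty,3}$ \cite{cdkn}. For $p\in\{11,19,43,67,163\}$, take $E/\Q$ with complex multiplication by the integers of $\Q(\sqrt{-p})$. Galois acts on $E[\sqrt{-p}]$ by a quadratic character times a power of the cyclotomic character. A suitable quadratic twist of $E$ therefore has a point of order $p$ over $L_0$.
\end{remark}

\end{document}
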